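\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\def\F{\mathbb{F}} \def\X{\mathcal{X}} \def\OO{\mathcal{O}} \def\K{\mathcal{K}} \def\R{\mathcal{R}}
\def\mm{\mathfrak{m}} \def\ff{\mathfrak{f}} \def\PP{\mathfrak{P}}
\def\e{\varepsilon} \def\s{\sigma} \def\tr{^{\mathsf T}}
\def\PSL{{\rm PSL}} \def\PSU{{\rm PSU}} \def\PSp{{\rm PSp}} \def\PGL{{\rm PGL}} \def\PGU{{\rm PGU}}
\def\PGSp{{\rm PGSp}} \def\GL{{\rm GL}} \def\GU{{\rm GU}} \def\SL{{\rm SL}} \def\Sp{{\rm Sp}}
\def\soc{{\rm soc}} \def\rk{{\rm rank}} \def\diag{{\rm diag}}
\def\qed{\hfill$\Box$\medskip} \def\demo{\noindent{\bf Proof}\hskip10pt}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\begin{center}{\bf\large The Burness-Giudici Conjecture on Primitive Groups with\\ Linear, Unitary and Symplectic Socle of Large Dimension}\end{center}
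\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords} Saxl graph, base size, classical group, involution centralizer}

\begin{abstract}
The Saxl graph of a permutation group joins two points when their stabilizers intersect trivially. Burness and Giudici conjectured that, for a primitive group of base size two, any two vertices of this graph have a common neighbor. This is false in general and open for almost simple groups. We prove it for every primitive group with socle $\PSL(n,q)$, $\PSU(n,q)$ or $\PSp(n,q)$, for all $q$ and all $n$ beyond an absolute constant. No point stabilizer and no outer automorphism is excluded. The main work concerns actions on cosets of involution centralizers, where a vertex may be adjacent to an exponentially small proportion of the others.
\end{abstract}

\section{Introduction}
Let $G$ be a transitive permutation group on a finite set $\Omega$. A subset of $\Omega$ is a \emph{base} if only the identity fixes it pointwise, and $b(G)$ denotes the least size of a base. When $b(G)=2$, the bases of size two are the edges of the \emph{Saxl graph} $\Sigma(G)$. Burness and Giudici \cite{BG} defined this graph and proposed the following.

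\begin{conj}$($BG-Conjecture$)$
Any two vertices of $\Sigma(G)$ have a common neighbor whenever $G$ is primitive and $b(G)=2$.
\end{conj}

They proved it for many groups by showing that a vertex is adjacent to more than half of $\Omega$. Burness and Huang \cite{BH} settled the almost simple groups with soluble point stabilizers. Rizzoli and Thomas \cite{RT} then found counterexamples of affine, product and twisted wreath type, and conjectured that none is almost simple.

For socles of Lie type, the published results that address all primitive actions concern rank one. The socle $\PSL(2,q)$ is treated in \cite{BH,CD1} and $\PSU(3,q)$ in \cite{CDL}. Chen and Du \cite{CD2} deal with ${\rm Sz}(q)$ and, apart from one family of actions, ${\rm Ree}(q)$. Here we treat groups of unbounded rank over arbitrary finite fields.

\begin{theorem}\label{main}
There is an absolute constant $N$ with the following property. Let $G$ be a primitive group with $b(G)=2$ and socle $\PSL(n,q)$, $\PSU(n,q)$ or $\PSp(n,q)$, where $n\ge N$ and $q$ is any prime power. Then the BG-Conjecture holds for $\Sigma(G)$.
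\end{theorem}

Write $T=\soc(G)$ and let $M$ be a point stabilizer. The difficulty lies in the following actions, where $q$ is odd:
\begin{enumerate}
\item[(I)] $T=\PSL(n,q)$ or $\PSU(n,q)$, and $M$ is of type ${\rm O}^\epsilon(n,q)$;
\item[(II)] $T=\PSp(n,q)$, and $M$ is of type $\GL(n/2,q)$ or $\GU(n/2,q)$.
\end{enumerate}
For the corresponding algebraic groups, Burness, Guralnick and Saxl \cite{BGS} showed that bases of size two exist but that a generic pair is not a base. In the finite groups bases are accordingly scarce. For example, $\PGSp(n,q)$ with $M$ of type $\GL(n/2,q)$ has a single regular suborbit, containing a proportion $O(q^{-n/2})$ of the points. Along the way we obtain the following base-size result.

\begin{theorem}\label{base}
Let $n\ge N$ and let $G$ be as in {\rm(I)} or {\rm(II)}. If $n$ is odd or $G\cap{\rm Inndiag}(T)=T$, then $b(G)=2$. In the remaining cases of {\rm(II)}, $b(G)=2$ if and only if $G=\PGSp(n,q)$ and $M$ is of type $\GL(n/2,q)$.
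\end{theorem}
This follows from Lemmas \ref{basesA} and \ref{basesC}.

In (I) and (II) we measure the distance between two vertices by the rank of a matrix. For distant vertices we use Fourier analysis on abelian unipotent subgroups. This borrows the notion of rank of a representation (see \cite{GH}) and the idea of the Mautner phenomenon. For close vertices we encode a triangle by a symmetric matrix over $\F_q(t)$, as in the realization theory of linear systems \cite{Fu}, and we construct such matrices with prescribed zeros and poles. We do not treat orthogonal socles or small $n$, and we do not compute $N$.

\section{Preliminary Results}
Throughout, $\F=\F_q$ and $\log=\log_q$. The integer $n$ is sufficiently large, independently of $q$, and all estimates $O(\cdot)$ and $o(\cdot)$ are uniform in $q$. If a group $L$ acts unitarily on a Hilbert space, $\Pi_L$ is the projection onto its fixed vectors.

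\begin{prop}\label{prob}{\rm\cite{BG}}
Let $\widehat Q(G)=\sum_x|x^G\cap M|/|x^G|$, summed over the elements $x\in M$ of prime order. If $\widehat Q(G)<\frac12$, then any two vertices of $\Sigma(G)$ have a common neighbor.
\end{prop}

Let $T$ be a simple classical group with natural module $V$ of dimension $n$. Put $\kappa=2$ if $T$ is linear or unitary, and $\kappa=1$ otherwise. Let $x\in{\rm Aut}(T)$ have prime order $\ell$. If $x\in\PGL(V)$, lift it to a matrix, let $\nu(x)$ be the codimension of its largest eigenspace over $\overline\F$, and let $c(x)$ be the dimension of its commutant. Then $c(x)\le n(n-\nu(x))$. If $x\notin\PGL(V)$, put $c(x)=n^2/\ell$. The next estimates are weak forms of the standard formulae; see \cite[Section 3]{B}, \cite[Section 3]{LS} and \cite{FG}.

\begin{prop}\label{class}
{\rm(i)} $\log|x^T|=\frac\kappa2(n^2-c(x))+O(n)$, and $T$ has $q^{O(n)}$ conjugacy classes.

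{\rm(ii)} If $\nu(x)=s\le n/10$, then $\log|x^T|\ge\kappa s(n-s)-O(s\ln n)$.

{\rm(iii)} At most $q^{\kappa ns+O(s)}$ isometries $y$ of $V$ satisfy $\rk(y-1)\le s$.
\end{prop}

\begin{prop}\label{gluck}{\rm\cite{Gl}}
Let $S$ be $\SL(n,q)$, ${\rm SU}(n,q)$ or $\Sp(n,q)$. Then $|\chi(x)|\le\frac{19}{20}\chi(1)$ for every noncentral $x\in S$ and every nontrivial irreducible character $\chi$. Hence a vector in a unitary representation of $S$ which is orthogonal to the fixed vectors, and is moved a distance at most $\eta$ by every transvection, has norm at most $20\eta$.
\end{prop}

The next statement is the prime number theorem in ray classes, a consequence of Weil's Riemann hypothesis; see \cite[Chapter 9]{Ro}. We identify a monic polynomial with its divisor of zeros, and a \emph{prime} is a monic irreducible polynomial.

\begin{prop}\label{weil}
There is an absolute constant $c_0$ with the following property. Let $\K$ be a function field of genus $g$ with constant field $\F$, let $\ff$ be an effective divisor, and put $D=1+g+\deg\ff$. If $d\ge10c_0D$, then each ray class modulo $\ff$ of degree $d$ contains at least $q^{d-c_0D}/d$ places. If $\K=\F(t)$ and $q$ is odd, we may also prescribe the Jacobi symbol of these primes modulo a given nonconstant squarefree polynomial, prime to $\ff$ and of degree at most $3d$.
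\end{prop}

Call a prime \emph{rigid} if its stabilizer in ${\rm Aut}\,\F(t)={\rm P\Gamma L}(2,q)$ is trivial.

\begin{lem}\label{rigid}
There are $O(q^{d/2+4})$ non-rigid primes of degree $d$. A monic polynomial of degree at most $2n$ has $q^{o(n)}$ monic divisors.
\end{lem}
\demo Let $\gamma\neq1$ fix a prime with root $\theta$. After inverting $\gamma$ if necessary, it acts on the residue field by $y\mapsto y^{q'}$, where $q'\le q^{d/2}$ is a power of the characteristic. Then $\theta$ is a root of the nontrivial equation $t^{q'}=\gamma(t)$, of degree at most $q'+1$. Summing over $\gamma$ and $q'$ gives the first claim. For the second, use the bound $4^n$ for large $q$ and the usual divisor bound for each small $q$.\qed

In particular, for large $d$ the primes in Proposition \ref{weil} may be chosen rigid.

\begin{lem}\label{frame}
Let $\xi$ be a symmetric bilinear form of rank $j\ge1$ on an $\F$-space, and let $c_{ik}\in\F$. Choose vectors $a_1,\dots,a_m,b_1,\dots,b_m$ uniformly and independently. The probability that $\xi(a_i,b_k)=c_{ik}$ for all $i,k$ is at most $2q^{-m}$. It is at most $2q^{2l^2-lm}$ if $j\ge2l$.
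\end{lem}
\demo If the functionals $\xi(a_i,\cdot)$ span a space of dimension $e$, the conditional probability is at most $q^{-em}$. We have $e=0$ with probability at most $q^{-m}$. If $j\ge2l$, then $e\le l$ with probability at most $q^{2l^2-lm}$, since at most $q^{l(2l+m)}$ matrices of size $2l\times m$ have rank at most $l$.\qed

In the rest of this section $q$ is odd. Let $\OO_v$ be the local ring at a place $v$ of $\F(t)$, with uniformizer $\varpi_v$. A matrix is \emph{unimodular} at $v$ if it lies in $\GL(s,\OO_v)$. It has \emph{height} at most $D$ if its entries have a common denominator and numerators of degree at most $D$. Let $\Phi\in\GL(s,\F(t))$ be symmetric.
\begin{itemize}
\item $\Phi$ is \emph{reduced} if $\Phi c$ is nonconstant for every nonzero $c\in\F^s$.
\item $\Phi$ has \emph{type} $(f,g)$, for effective divisors $f,g$ with disjoint supports, if its elementary divisors at each place $v$ are $1,\dots,1,\varpi_v^{v(g)-v(f)}$.
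\item An $s\times a$ matrix $\xi$ \emph{splits} $\Phi$ at $v$ if $\OO_v^s$ is the $\Phi$-orthogonal direct sum of the rank $a$ lattice $\xi\OO_v^a$ and a lattice on which $\Phi$ is unimodular.
\end{itemize}
The last property depends only on $\xi$ modulo $\varpi_v^{O(e+1)}$, where $e$ bounds the pole orders of $\Phi^{\pm1}$ at $v$.

Fix $a\in\{1,2\}$, distinct places $p,p'$ of equal degree, and a function $\phi$ with divisor $p'-p$. Matrices are divided into blocks of sizes $a$ and $s-a$. A \emph{link of length} $e\ge1$ is a matrix $Q$ such that
\begin{enumerate}
\item[(a)] $Q$ is regular outside $p$, $Q^{-1}$ is regular at $p$, and $\det Q=\phi^{ae}$;
\item[(b)] $\phi^{-e}Q$ is regular at $p$, with value of the form $\mat10*0$;
\item[(c)] the value of $Q$ at $p'$ has the form $\mat00*Y$ with $Y$ invertible.
\end{enumerate}
A product of links is a link, and lengths add. The matrix $\Delta=\diag(\phi1_a,1_{s-a})$ is a link. So are the \emph{row link} $\mat{\phi^e}y01$ and the \emph{column link} $\mat{\phi^e}0y1$, provided that $y$ is regular outside $p$, has pole order less than $e$ at $p$, and vanishes at $p'$.

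A \emph{chain} is a product $P$ of links, beginning with $\Delta$, which satisfies the following condition.
\begin{enumerate}
\item[$(*)$] For each nonzero $c\in\F^s$, the vector $Pc$ has a pole at $p$ whose order is attained in the first $a$ coordinates.
\end{enumerate}
By (b), condition $(*)$ survives left multiplication by links. A row link either fixes a constant vector or gives it such a pole. So $(*)$ holds for a nonempty product of row links whose blocks $y$ have no common nonzero constant null vector.

\begin{lem}\label{chain}
Let $P$ be a chain of length $k$. Let $\Phi_0$ be symmetric, block diagonal, and unimodular at $p$ and $p'$. Then $\Phi=P\tr\Phi_0P$ is reduced, it is split at $p$ by $\binom10$, and it is split at $p'$ by $\binom1{-\Phi_{22}^{-1}\Phi_{21}}$. If $a=1$ and $\Phi_0$ has type $(f,g)$, then $\Phi$ has type $(f+2kp,g+2kp')$.
\end{lem}
\demo The value of $\phi^{-k}P$ at $p$ is $\mat1000$. With $(*)$, this shows that $\Phi c$ has a pole for $c\ne0$. It also shows that $\phi^{-2k}\Phi_{11}$ is unimodular and $\Phi_{11}^{-1}\Phi_{12}$ is regular at $p$. The Schur complement of $\Phi_{11}$ has unit determinant and regular inverse $(\Phi^{-1})_{22}$ there, so it is unimodular. At $p'$, the matrix $\Phi$ is regular and $\Phi_{22}$ is unimodular by (c). Elsewhere $P$ is unimodular, and the type is read off from $\det\Phi$.\qed

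The next lemma allows us to move zeros and poles.

\begin{lem}\label{move}
Let $\Phi$ be symmetric, reduced and of height at most $D$. Let $\Lambda\ni\infty$ be a set of places, of total degree at most $4$, at which $\Phi$ is unimodular. Let $\xi$ be a polynomial $s\times a$ matrix of height at most $D$ which splits $\Phi$ wherever $\Phi$ is not unimodular, and put $w_0=\xi\tr\Phi\xi$. Let $\Lambda_0$ consist of $\Lambda$ and the places where $\Phi$ is unimodular but $w_0$ is not.

Then there is a divisor $\ff$ of degree $O(D)$ with support $\Lambda_0$ such that the following holds. For every invertible symmetric $w\equiv w_0\pmod\ff$, the matrix
$$\Phi_w=\Phi+\zeta(w-w_0)\zeta\tr,\qquad\zeta=\Phi\xi w_0^{-1},$$
is reduced, has the same value as $\Phi$ at each place of $\Lambda_0$, and is split by $\xi$ at every other place. Moreover $\xi\tr\Phi_w\xi=w$.
\end{lem}
\demo The matrix $\xi$ splits $\Phi$ at every place outside $\Lambda_0$. Passing to $\Phi_w$ replaces $w_0$ by $w$ and does not change the orthogonal complement of $\xi$ or the form on it. As $\zeta$ has height $O(D)$, we can choose $\ff$ so that $\Phi_w-\Phi$ vanishes on $\Lambda_0$, and to order greater than $D$ at $\infty$. If $\Phi_wc=c'$ with $c,c'$ constant, then $\Phi c-c'$ vanishes to order greater than $D$ at $\infty$. Hence $\Phi c=c'$, and $c=0$.\qed

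\section{The point stabilizers}
This section uses the probabilistic method of Liebeck and Shalev \cite{LS} to reduce Theorem \ref{main} to (I) and (II).

\begin{prop}\label{reduce}
Let $G$ be as in Theorem \ref{main}. Then $\widehat Q(G)<\frac12$, or $G$ is as in {\rm(I)} or {\rm(II)}.
\end{prop}
\demo We go through the Aschbacher classes as listed in \cite{KL}. Call an element $x$ of prime order \emph{small} if $x\in\PGL(V)$ and $\nu(x)\le n/10$. Let $N(s)$ be the number of small $x\in M$ with $\nu(x)=s$. By Proposition \ref{class}(ii), small elements contribute $o(1)$ to $\widehat Q(G)$ provided that
\begin{equation}\label{small}\log N(s)\le\kappa ns/3+O(s\ln n).\end{equation}
Any other element of prime order satisfies $\log|x^G|\ge\kappa n^2/20-O(n)$.

\smallskip(1) Suppose that $M\in\mathcal C_2$ has $j\ge3$ summands, or that $M\in\mathcal C_3\cup\mathcal C_5$ comes from a field extension of degree $j\ge3$, or that $M\in\mathcal C_4$ has factors of dimensions $a\le b$. In the last case put $j=a^2$. Then $\log|M|\le\kappa n^2/(2j)+O(n\ln n)$.

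A small element lifts to an isometry $y$ with $\rk(y-1)=s$. In $\mathcal C_2$, it acts nontrivially on at most $2s$ summands. There are $n^{O(s)}$ ways to choose and permute these, and then at most $q^{\kappa ns/j+O(s)}$ choices for $y$, by Proposition \ref{class}(iii). In $\mathcal C_3$ it is linear over the larger field, and in $\mathcal C_5$ it is defined over the smaller one, so the same bound holds. In $\mathcal C_4$ we have $\nu(y_1\otimes y_2)\ge\max\{b\nu(y_1),a\nu(y_2)\}$, which gives $\log N(s)\le\kappa(as/b+bs/a)+O(s)$. Thus (\ref{small}) holds.

If $j>20$, the other elements contribute at most $|M|^2q^{-\kappa n^2/20+O(n)}=o(1)$. Let $j\le20$. Then $M$ has $q^{O(n)}$ classes, so it suffices to show that $|x^M|\le|x^G|^{1/j}q^{O(n)}$, that is,
\begin{equation}\label{cent}\log|C_M(x)|\ge\kappa c(x)/(2j)-O(n).\end{equation}
For $x\notin\PGL(V)$ of order $\ell$, this says that $|C_M(x)|\ge|M|^{1/\ell}q^{-O(n)}$, which follows from Proposition \ref{class}(i) applied to the large classical factors of $M$. Let $x\in\PGL(V)$, and note that $\sqrt{c(\cdot)}$ is subadditive on extensions of modules. In $\mathcal C_2$, suppose that $x$ has $e$ cycles of length $\ell$ on the summands, which have dimension $a$, and induces $x_i$ on the fixed summands. By the Cauchy--Schwarz inequality,
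$$c(x)\le\Big(ea\sqrt\ell+\sum_i\sqrt{c(x_i)}\Big)^2\le j\Big(ea^2+\sum_ic(x_i)\Big),$$
which gives (\ref{cent}). The same calculation over $\overline\F$ covers $\mathcal C_3$. For $\mathcal C_5$ the claim is immediate, and for $\mathcal C_4$ we use $c(x_1\otimes x_2)\le a^2c(x_2)$.

\smallskip(2) Suppose that $M\in\mathcal C_6\cup\mathcal C_7\cup\mathcal S$. If $V$ is the fully deleted permutation module of an alternating group, then $\log|M|=O(n\ln n)$ and $N(s)\le n^{O(s)}$, and we are done. Otherwise $\log|M|=O(n)$, and $\nu(x)\ge\sqrt n/2$ for all $1\ne x\in M\cap\PGL(V)$; see \cite{L} and \cite[Theorem 7.1]{GS} for $\mathcal S$, and \cite{B} for $\mathcal C_6$ and $\mathcal C_7$. So $\log|x^G|\ge n^{3/2}/4-O(n)$ for all $x\in M$ of prime order, and $\widehat Q(G)=o(1)$.

\smallskip(3) It remains to show that $b(G)>2$ in the other cases outside (I) and (II). We have $|M\cap T|^2>|T|$ if $M$ is parabolic, or of type $\Sp(n,q)$ in a linear or unitary group, or of type $\Sp(k,q)\times\Sp(n-k,q)$, $\Sp(n/2,q)\wr S_2$, $\Sp(n/2,q^2)$ or ${\rm O}^\pm(n,q)$ in a symplectic group. Two possibilities are left. We describe them in the algebraic group $\SL_n$ or $\Sp_n$.

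In the first, $T$ is linear or unitary and $M$ contains the centralizer of a semisimple operator with two eigenvalues. For two generic operators of this kind, $V$ is a direct sum of invariant subspaces of dimension at most $2$. By semicontinuity, the connected centralizer $Y$ of any two of them has dimension at least $n/2-1$. Put $q_0=q$.

In the second, $M$ contains the fixed points of a Frobenius map $F_0$ over $\F_{q_0}$, where $q=q_0^2$. The common fixed points of $F_0$ and its conjugate by an $\F$-rational element $x$ are the $F_0$-fixed points of the centralizer of $y=xF_0(x)^{-1}$. This centralizer is $F_0$-stable since $F_0(y)=y^{-1}$. Its identity component $Y$ has dimension at least $n/2$.

If the pair in question were a base, $Y(\F_{q_0})$ would consist of scalars. Let $UH$ be a rational Borel subgroup of $Y$, with $H$ a rational torus. Then $|Y(\F_{q_0})|\ge q_0^{\dim U}|H(\F_{q_0})|$, which exceeds $n$ if $q_0\ge3$. If $q_0=2$, there are at most three scalars, so $\dim U\le1$ and $H$ has a split subtorus of codimension at most $2$. That subtorus has at least $n/4-O(1)$ weight spaces of dimension at most $3$. They are defined over $\F_4$ and are invariant under the two operators, or under $y$. As modules they fall into boundedly many isomorphism classes, so $\dim Y$ is at least a positive constant times $n^2$. This contradicts $\dim Y\le n+2$.\qed

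\section{Groups with $\soc(G)=\PSL(n,q)$ or $\PSU(n,q)$}
Let $G$ be as in (I). We describe $\Omega$ and its bases in Subsection 4.1, treat distant and close pairs in Subsections 4.2 and 4.3, and finish the proof in Subsection 4.4.

\subsection{Preliminaries for $\PSL(n,q)$ and $\PSU(n,q)$}
Let $\delta=1$ in the linear case, and let $\delta\in\F$ be a nonsquare in the unitary case. Put $\mm=t^2-\delta$ and $E=\F[t]/(\mm)=\F[\omega]$, with conjugation $\bar\omega=-\omega$. The group $E^1$ of elements of norm one is cyclic of even order. Let $V=E^n$ carry a nondegenerate hermitian form $h$, linear in its first variable. Then $S={\rm SU}(V)$ is $\SL(n,q)$ or ${\rm SU}(n,q)$, and ${\rm Aut}(T)$ is induced by the semilinear similarities of $V$.

A \emph{real form} is an $\F$-subspace $A$ with $V=A\oplus\omega A$ and $h(A,A)\subseteq\F$. It is an orthogonal space. Let $\s_A$ be the conjugation fixing $A$. For $c\in E^*$ we have $\s_{cA}=(c/\bar c)\s_A$. The set $\Omega$ is an $S$-orbit of classes $[A]=\{cA\mid c\in E^*\}$.

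If $g$ maps a basis of $A$ to a basis of $B$, then $\det(\s_B\s_A)=\det g/\overline{\det g}$, and the discriminants of $A$ and $B$ differ by the norm of $\det g$. Hence $A$ and $B$ are $S$-conjugate if and only if $\det(\s_B\s_A)=1$. Likewise $[A]$ and $[B]$ are $S$-conjugate if and only if $\det(\s_B\s_A)\in(E^1)^n$.

We use two descriptions of a pair of real forms. First put $u=\s_A\s_C$, and compute its eigenvalues through a fixed homomorphism $E\to\overline\F$. Write them as $(\theta+\omega)/(\theta-\omega)$ with $\theta\in\mathbb P^1(\overline\F)$. The points $\theta$ form the \emph{divisor} of $(A,C)$, and the pair is \emph{cyclic} if all eigenspaces have dimension one. If $1$ is not an eigenvalue, then $X=\omega(u+1)(u-1)^{-1}$ is a self-adjoint operator on $C$, its characteristic polynomial is the divisor, and $A=(X+\omega)C$.

Secondly, let $w=(w_1,\dots,w_s)$ be a basis of the orthogonal complement of $A\cap B$ in $A$. The symmetric form $h(x,(\s_B-\s_A)y)$ has radical $E(A\cap B)$. So
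\begin{equation}\label{inv}(\s_B-\s_A)x=2\omega\sum_{i,j}w_i(\mu^{-1})_{ij}h(w_j,x)\end{equation}
for a symmetric $\mu\in\GL(s,E)$, which we call an \emph{invariant} of $(A,B)$. Given (\ref{inv}), expansion shows that $\s_B^2=1$ is equivalent to
\begin{equation}\label{gram}2\omega\,(h(w_i,w_j))=\bar\mu-\mu.\end{equation}
It follows that $\det(\s_B\s_A)=\det\bar\mu/\det\mu$. By Witt's theorem, pairs $(A,B)$ and $(A',B')$ with a common invariant are conjugate under ${\rm U}(V)$ whenever $A$ and $A'$ are isometric.

\begin{lem}\label{realA}
Let $\Phi$ be symmetric and reduced of type $(f,g)$, where $f$ is a polynomial of degree $n$ and $f,g$ are prime to $\mm$. Then there are real forms $A,B,C$ such that $(A,B)$ has invariant $\Phi(\omega)$, and $(A,C)$ and $(B,C)$ are cyclic with divisors $f$ and $g$.
\end{lem}
\demo Let $C=\F[t]^s/\{x\mid\Phi x\in\F[t]^s\}\cong\F[t]/(f)$. Let $\beta(x,y)$ be the coefficient of $t^{-1}$ in the expansion of $x\tr\Phi y$ at infinity. This is a nondegenerate symmetric form on $C$, and we identify $C\otimes E$ with $V$. Let $X$ be multiplication by $t$, and let $v:\F^s\to C$ be the natural map. Then $v$ is injective because $\Phi$ is reduced, and
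$$\Phi(t)=\Phi(\infty)+v^*(t-X)^{-1}v.$$
Put $R=(\omega-X)^{-1}$, $A=RC=(X+\omega)C$, $w=Rv$ and $\mu=\Phi(\omega)$. The resolvent identity gives (\ref{gram}), so (\ref{inv}) defines a real form $B$. We have
$$\s_A\s_C=1-2\omega R,\qquad\s_B\s_C=1-2\omega R',\qquad R'=R-Rv\mu^{-1}v^*R.$$
Let $\theta\ne\omega$ be a point which is not a pole of $\Phi$, and put $\lambda=(\omega-\theta)^{-1}$. Then $v^*R(R-\lambda)^{-1}Rv=\mu-\Phi(\theta)$. So the two Schur complements of $\mat{R-\lambda}{Rv}{v^*R}\mu$ are $R'-\lambda$ and $\Phi(\theta)$. They therefore have equal nullity, and $\det(R'-\lambda)\det\mu=\det(R-\lambda)\det\Phi(\theta)$. Thus $(B,C)$ is cyclic with divisor $g$.\qed

Say that $G$ is of the \emph{first kind} if $n$ is odd or $G\cap\PGU(V)=T$, and of the \emph{second kind} otherwise. If $n$ is odd or $-1\in(E^1)^n$, a \emph{good} polynomial is a rigid prime of degree $n$. Otherwise it is a product of two rigid primes of distinct odd degrees, each at least $n/3$, with sum $n$.

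\begin{lem}\label{basesA}
Consider pairs of real forms whose classes lie in $\Omega$.
\begin{enumerate}
\item[\rm(i)] If $G$ is of the first kind, every cyclic pair with good divisor is a base, and such pairs exist.
\item[\rm(ii)] Every cyclic pair whose divisor is a power of a rigid prime of odd degree is a base.
\item[\rm(iii)] If $G$ is of the second kind and $b(G)=2$, there is a prime $p$ of odd degree $d\mid n$ such that cyclic pairs with divisor $p^{n/d}$ exist and are all bases. The real forms representing $\Omega$ are then hyperbolic.
\end{enumerate}
\end{lem}
\demo In (i) and (ii), let a semilinear similarity $g$ fix $[A]$ and $[C]$, scaled so that $gC=C$. Then $gug^{-1}\in E^1u$, so $gXg^{-1}$ is a M\"obius transform of $X$ over $\F$. By rigidity, $g$ is $\F$-linear and commutes with $X$. It is $E$-linear, since otherwise $gug^{-1}=u^{-1}$ and $u^2$ would be scalar. Thus $g\in\F[X]$. It is self-adjoint, so $g^2\in\F^*$.

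For a power of one prime of odd degree this forces $g$ to be scalar. For two primes of odd degree, a nonscalar $g$ is a multiple of an isometry of determinant $-1\notin(E^1)^n$, so it does not lie in $T$. For one prime of even degree, a nonscalar $g$ has $g^2=c\bar c$ a nonsquare in $\F$, for some $c\in E^*$. Then $\zeta=\bar c/c$ is a nonsquare in $E^1$, and $\det(c^{-1}g)=(-\zeta)^{n/2}$. Here $-1\in(E^1)^n$, so $(E^1)^n$ has even order and $\zeta^{n/2}\notin(E^1)^n$. Again $g\notin T$.

For existence in (i), take a good $f\equiv1\pmod\mm$ and $C=\F[t]/(f)$ with a trace form ${\rm Tr}(cxy)$ of the required discriminant. Then $\det u=1$.

(iii) If $g\in{\rm U}(V)$ preserves $\Omega$, then $(\det g)^2\in(E^1)^n$. So $T$ has index at most $2$ in the stabilizer $G^*$ of $\Omega$ in $\PGU(V)$, and hence $G^*\le G$. Let $(A,C)$ be a base. There is no proper orthogonal decomposition of $V$ invariant under $\s_A$ and $\s_C$, since a sign change on one summand would fix the pair. So $u$ has at most one eigenvalue in $E^1$, and after rescaling $A$ the operator $X$ is defined. A self-adjoint operator in odd characteristic is an orthogonal sum of primary cyclic operators, so $\F[X]=\F[t]/(p^m)$ with $m\deg p=n$. If $\deg p$ were even, $\F[X]$ would contain a nonscalar $g$ with $g^2\in\F^*$, which would fix the pair. So $\deg p$ is odd, $m$ is even, and $C$ is hyperbolic.

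Every unit of $\F[X]$ is now a scalar times a square. So any two cyclic pairs with divisor $p^m$ are conjugate under $\PGU(V)$, and under $G^*$ if both lie in $\Omega$.\qed

\subsection{Distant pairs}
Put ${\rm dist}(A,B)=n-\max_{c\in E^*}\dim(cA\cap B)$. Let $\X$ be an $S$-orbit of real forms lying over $\Omega$, with the uniform probability measure. Let $\R\subseteq\X\times\X$ be an $S$-orbit of cyclic pairs whose divisor involves at most two places, at most one of them of degree one. Let $\Psi_B\in L^2(\X)$ be the indicator function of $\{C\mid(B,C)\in\R\}$, and let $\rho$ be its mean. The stabilizer $S_B$ is ${\rm SO}(B)$, and a pair in $\R$ has a stabilizer of order at most $4$. Hence
$$\rho\ge|S_B|^2/(4|S|)\ge q^{-n-O(1)}.$$
For isotropic $z\in V$ and $\lambda\in\F$, write $\tau(z,\lambda):x\mapsto x+\lambda\omega h(x,z)z$.

\begin{lem}\label{corr}
Let $2\le j\le6$, let $a_1,\dots,a_j$ be a basis of a totally isotropic subspace of $B\in\X$, and let $x=\prod_i\tau(a_i,\lambda_i)$ with $\lambda_i\ne0$. Then $\langle\Psi_B,\Psi_{xB}\rangle\le\rho^2q^{o(n)}$.
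\end{lem}
\demo Consider the symmetric $S$-invariant random walk $\mathcal T$ on $\X$ that moves $B$ to $\tau(a,\lambda)B$, for uniformly chosen isotropic $0\ne a\in B$ and $\lambda\in\F^*$. With probability $q^{-O(1)}$, its first $j$ vectors are independent and mutually orthogonal and its scalars are the $\lambda_i$. It then ends in the $S_B$-orbit of $xB$, by Witt's theorem. Fix $C$, and let $\Psi$ be the indicator function of $Y=\{B\mid(B,C)\in\R\}$. Then
$$\langle\Psi_B,\Psi_{xB}\rangle\le q^{O(1)}\langle\Psi,\mathcal T^j\Psi\rangle\le q^{O(1)}\langle\Psi,\mathcal T^2\Psi\rangle.$$
So it suffices to show that two steps from $B\in Y$ end in $Y$ with probability at most $q^{-n+o(n)}$.

The two vectors used are dependent with probability $q^{-n+O(1)}$. Otherwise they span the image of $\s_{B'}-\s_B$, where $B'$ is the endpoint, so each such $B'$ has probability at most $q^{-2n+O(1)}$. Rescale $C$ so that the operators $X,X'$ of $B,B'\in Y$ are defined. They have the same characteristic polynomial $f$, and $X'-X$ has rank at most $2$. We must show that there are at most $q^{n+o(n)}$ such operators $X'$.

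Write $X'=X+\alpha yy^*+\alpha'zz^*$, with $\alpha,\alpha'$ in a fixed transversal of $\F^*/\F^{*2}$. Identify $C$ with $\F[t]/(f)$. Its form is the coefficient of $t^{-1}$ in $cyz/f$, for some unit $c$. Let $N_1,N_2,N_3$ be the remainders of $cy^2,cz^2,cyz$ modulo $f$. The equality of characteristic polynomials reads
$$(f-\alpha N_1)(f-\alpha'N_2)=f^2+\alpha\alpha'N_3^2.$$
Fix $f_1=\gcd(y,z,f)$, for which there are $q^{o(n)}$ choices, and put $e=\deg\gcd(f_1^2,f)$. There are at most $q^{n-e}$ choices for $N_3$, and then $q^{o(n)}$ for $N_1$ and $N_2$ by Lemma \ref{rigid}.

Finally, each triple comes from at most $4q^e$ pairs $(y,z)$. To see this, consider a component $\F[t]/(p^m)$, where $\deg p=d$ and $f_1$ has valuation $i$. If $2i\ge m$, there are at most $q^{dm}$ pairs altogether. If $2i<m$, the triple determines $(y,z)$ modulo $p^{m-i}$ up to sign, which leaves at most $2q^{2di}$ pairs.\qed

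\begin{prop}\label{farA}
Fix $\e>0$. If $n$ is large, $A,B\in\X$ and ${\rm dist}(A,B)\ge\e n$, then there is $C$ with $(A,C),(B,C)\in\R$.
\end{prop}
\demo Put $v_B=\Psi_B-\rho$, $m=\lfloor\e n/100\rfloor$ and $\eta=\rho q^{-m/3}$.

\emph{Step 1: Fourier coefficients.} For a totally isotropic subspace $I\le B$, let $U(I)$ be the abelian group generated by the $\tau(z,\lambda)$ with $z\in EI$. Fix a nontrivial additive character $\psi$ of $\F$. The characters of $U(I)$ are the maps $\tau(z,\lambda)\mapsto\psi(\lambda\xi(z,z))$, where $\xi$ is a hermitian form on $EI$. For an $\F$-subspace $W\le EI$, let $L(W)$ be generated by the elements
$$\tau(w+\omega w',\lambda)\tau(w-\omega w',-\lambda):x\mapsto x+2\lambda\delta\,(h(x,w)w'-h(x,w')w)$$
with $w,w'\in W$. It fixes every real form containing $W$, and $\xi$ is trivial on it exactly when $\xi(W,W)\subseteq\F$.

Take $I$ maximal and write $v_B=\sum_\xi v_\xi$. Since $L(I)$ fixes $v_B$, only symmetric $\F$-valued forms $\xi$ on $I$ occur. Since $S_B$ induces $\GL(I)$, the norm of $v_\xi$ is constant on $\GL(I)$-orbits. Let $p_j$ be the sum of $\|v_\xi\|^2$ over the forms of rank $j$.

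Let $x=\prod_{i=1}^3\tau(a_i,1)\tau(a_i',-1)$, with six uniformly random vectors of $I$. By the absolute value of Gauss sums, the mean of $\langle xv_B,v_B\rangle$ is $\sum_jp_jq^{-3j}$. The six vectors span a space of dimension at most $3$ with probability $q^{-3n/2+O(1)}\le\rho$, and always $\langle xv_B,v_B\rangle\le\rho$. Otherwise the symmetric tensor defining $x$ has rank between $2$ and $6$, and after diagonalizing it we can apply Lemma \ref{corr}. Hence
\begin{equation}\label{pj}p_j\le\rho^2q^{3j+o(n)},\qquad\sum_jp_j\le\rho.\end{equation}

\emph{Step 2: averaging over $L(W)$.} Call $W$ \emph{free over $B$} if it has a basis $a_i+\omega b_i$ $(1\le i\le2m)$ such that the $4m$ vectors $a_i,b_i$ are independent and lie in a maximal totally isotropic subspace $I\le B$. If $\xi$ is trivial on $L(W)$, then $\xi(a_i,b_k)=\xi(b_i,a_k)$ for $i\le m<k$. We average over $\GL(I)$, noting that $4m$ random vectors of $I$ are independent with probability at least $\frac12$. Lemma \ref{frame}, with the bounded integer $l=\lceil3n/m\rceil$, and (\ref{pj}) give
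\begin{equation}\label{LU}\|\Pi_{L(W)}v_B-\Pi_{U(I)}v_B\|^2\le4q^{-m}\sum_{1\le j<2l}p_j+4\rho q^{2l^2-3n}\le\eta^2.\end{equation}

\emph{Step 3: the vector $v(I)=\Pi_{U(I)}v_B$ is small.} If $I'\le I$ has dimension $4m$, then $U(I')$ contains such a group $L(W)$, so $\|v(I')-v(I)\|\le\eta$. Let $I_1$ be another maximal totally isotropic subspace. Choose $I_1'\le I_1\cap I'^\perp$ of dimension $4m$, and a maximal totally isotropic subspace containing $I'+I_1'$. This gives $\|v(I)-v(I_1)\|\le4\eta$. Call $z$ \emph{special} if $z\in EI_1$ for some $I_1$. For special $z$, the element $\tau(z,\lambda)$ moves $v(I)$ by at most $8\eta$.

Let $\tau(z,\lambda)$ be any transvection, and write $z=a+\omega b$ with $a,b\in B$. If $a,b$ are dependent, then $z$ is special. Otherwise choose a nonsymmetric $2\times2$ matrix $Z$ such that $Z+Z\tr$ is the Gram matrix of $a,b$. By Witt's theorem, $a=a_1+a_2$ and $b=b_1+b_2$, where $a_1,b_1,a_2,b_2\in B$ have Gram matrix $\mat0Z{Z\tr}0$. The vectors $z_i=a_i+\omega b_i$ are special, and $h(z,z)=0$ gives $h(z_1,z_2)\in\F^*\omega$. So some $\tau(z_2,\lambda')$ maps $z_1$ to $z$, and $\tau(z,\lambda)$ is a product of three special transvections. Proposition \ref{gluck} yields $\|v(I)\|\le480\eta$. By (\ref{LU}), $\|\Pi_{L(W)}v_B\|\le481\eta$ for every $W$ free over $B$.

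\emph{Step 4: two commuting subgroups.} Choose $W_0\le A$ maximal subject to $EW_0\cap B=0$. Then $A$ is the union of the $q+1$ subspaces $\{a\mid ca\in EW_0+B\}$, with $0\ne c\in E$ taken modulo $\F^*$. One of them has codimension at most $1$, while each has dimension at most $2\dim W_0+n-\e n$. So $\dim W_0\ge(\e n-1)/2$. Write a basis of $W_0$ as $a_i+\omega b_i$ with $a_i,b_i\in B$. The condition $EW_0\cap B=0$ says that all the $a_i,b_i$ are independent.

We now choose $2m$ independent vectors of $W_0$, one at a time, so that their components in $B$ span a totally isotropic subspace. Each choice is subject to at most $8m$ linear and three quadratic equations, so it is possible by the Chevalley--Warning theorem. We obtain $W_A\le A$ free over $B$. In the same way we obtain $W_B\le B$ free over $A$, and $4m$ further linear equations make it orthogonal to $W_A$.

The groups $L_A=L(W_A)\le S_A$ and $L_B=L(W_B)\le S_B$ commute. Therefore
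\begin{equation}\label{swap}\langle v_A,v_B\rangle=\langle\Pi_{L_A}v_A,\Pi_{L_B}v_B\rangle=\langle\Pi_{L_B}v_A,\Pi_{L_A}v_B\rangle.\end{equation}
By Step 3 this is $O(\eta^2)$. Hence $\langle\Psi_A,\Psi_B\rangle=(1+o(1))\rho^2>0$.\qed

\subsection{Close pairs}
In this subsection, links and chains have $a=1$.

\begin{lem}\label{approx}
There is an absolute constant $c_1$ with the following property. Let $p\ne p'$ be places of degree $d$ prime to $\mm$, with $p$ finite. Let $k\ge c_1(1+s/d)$, and let $Z\in\GL(s,E)$ have determinant $\phi(\omega)^k$. Then $Z=P(\omega)$ for some chain $P$ of length $k$.
\end{lem}
\demo Call $1+Y$ \emph{elementary} if $Y$ is supported on $I\times J$ for disjoint index sets $I,J$. Every element of $\SL(s,E)$ is a product of boundedly many elementary matrices. Indeed, block elimination and Whitehead's lemma reduce it to $\diag(Z',1)$ with $Z'\in\SL(\lfloor s/2\rfloor,E)$. This $Z'$ is a commutator in the general linear group \cite{Th}, so Whitehead's lemma applies again. After subdividing the sets $I$, we need $O(1+s/d)$ factors with $|I|\le d$.

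Put $D=\Delta(\omega)^6$ and let $\tilde p=p\phi$, a polynomial of degree at most $d$. Column links of length $6$, with entries $\tilde pz/p^5$, take at $\omega$ every value that differs from $D$ only below the diagonal in the first column.

Now let $I=\{i_1,\dots,i_b\}$ and $J$ be disjoint subsets of $\{2,\dots,s\}$, with $b\le d$. Define vectors $x,y$ by
$$x_1=1,\quad x_{i_l}=t^{2l},\qquad y_1=\tilde p^6,\quad y_j=p\tilde pz_j\ \ (j\in J),$$
where $\deg(\tilde pz_j)<5d$ and all other coordinates are zero. Let $Q$ have diagonal $(\phi^6,1,\dots,1)$, and for $i\ne j$ let $Q_{ij}$ be the strictly proper part of $x_iy_j/p^6$. After reordering the indices $Q$ is triangular, so $\det Q=\phi^6$. Since $Q-xy\tr/p^6$ is regular at $p$, all minors of $Q$ have pole order at most $6$, and so $Q^{-1}$ is regular at $p$. Conditions (b) and (c) follow from the shape of the $y_j$. Thus $Q$ is a link.

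Expand $r=\tilde pz_j/p^5=\sum_{i\ge1}r_it^{-i}$, and put $i_0=1$. Then $Q_{1j}=r$ and $Q_{i_lj}=t^2Q_{i_{l-1}j}-r_{2l-1}t-r_{2l}$. As $2b+2\le4d$, we can choose $z_j$ to prescribe $r(\omega),r_1,\dots,r_{2b}$. So the entries of $Q(\omega)$ in $(\{1\}\cup I)\times J$ are arbitrary. Multiplying on the right by a column link, we obtain the value $(1+Y)D^2$ for any $Y$ supported on this set.

Start with $O(1+s/d)$ row links whose product satisfies $(*)$; each deals with $d$ coordinates by means of the entries $\tilde pt^i/p^5$, $0\le i<d$. Conjugation by $\Delta(\omega)$ preserves supports. So by multiplying on the left by $O(1+s/d)$ links as above, we reach the value $\Delta(\omega)^{-e}Z$, where $k-e$ is the total length used. For suitable $c_1$ we have $e\ge1$, and we finish by multiplying by $\Delta^e$.\qed

In the next two lemmas, $[A],[B]\in\Omega$, the integer $s=n-\dim(A\cap B)$ is positive, and $\mu$ is an invariant of $(A,B)$. Recall that invertible symmetric matrices over $\F$ or $E$ with equal determinants are congruent under the special linear group.

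\begin{lem}\label{thinA}
Let $p$ be a prime of odd degree $d$, prime to $\mm$, and let $n=md$ with $m\ge4c_1$ even. Suppose that $A$ is hyperbolic and $s\le n/(4c_1)$. Then there are $C$ and $c\in E^*$ such that $(A,C)$ and $(cB,C)$ are cyclic with divisor $p^m$.
\end{lem}
\demo Write $\det(\s_B\s_A)=\lambda^n$ with $\lambda\in E^1$. Let $p'$ be the place obtained from $p$ by multiplying the corresponding eigenvalues by $\lambda$. As $d$ is odd, multiplication by $-1$ does not fix $p$. So after replacing $\lambda$ by $-\lambda$ if necessary, we have $p'\ne p$.

Now $\phi(-\omega)/\phi(\omega)=\lambda^d$, so $\alpha=\det\mu/\phi(\omega)^m$ lies in $\F^*$. Put $\Phi_0=\diag(\alpha,1,\dots,1)$ and write $\mu=Z\tr\Phi_0Z$ with $\det Z=\phi(\omega)^{m/2}$. Since $m/2\ge c_1(1+s/d)$, Lemmas \ref{approx} and \ref{chain} give a reduced $\Phi$ of type $(mp,mp')$ with $\Phi(\omega)=\mu$. Apply Lemma \ref{realA}. The three real forms it provides are hyperbolic, because $m$ is even. So we may conjugate the first two to $A$ and $B$. Finally choose $c$ with $c/\bar c=\lambda^{-1}$.\qed

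\begin{lem}\label{thickA}
Fix an integer $m$ which is $1$ or even. There is $\e>0$ such that the following hold for large $n$ and $s\le\e n$.
\begin{enumerate}
\item[\rm(i)] If $m=1$, there is $[C]\in\Omega$ such that $(A,C)$ and $(B,C)$ are cyclic with good divisors.
\item[\rm(ii)] If $m$ is even, $m\mid n$ and $A$ is hyperbolic, there is $[C]\in\Omega$ such that both pairs are cyclic and their divisors are $m$th powers of rigid primes.
\end{enumerate}
\end{lem}
\demo We have $\det\mu\in\F^*(E^*)^m$. By Proposition \ref{weil}, there are distinct primes $p,p',p_1,p_1'$ of one bounded degree, and $\alpha\in\F^*$, such that $\phi=p'/p$ has $\phi(\omega)=1$ and
$$\Phi_0=\diag(\alpha(p_1'/p_1)^m,1,\dots,1)$$
has $\det\Phi_0(\omega)=\det\mu$. Take a suitable multiple $k=O(s)$ of $m$. Lemmas \ref{approx} and \ref{chain} give a reduced $\Phi$ of height $O(s)$ with $\Phi(\omega)=\mu$. Its type is $(f_0^m,g_0^m)$, where $f_0=p^{2k/m}p_1$ and $g_0=p'^{2k/m}p_1'$. By the Chinese remainder theorem, a polynomial vector $\xi$ of height $O(s)$ splits $\Phi$ at the four primes. Apply Lemma \ref{move}, with $\Lambda$ consisting of $\infty$ and the factors of $\mm$. Increase the multiplicities in $\ff$ so that $\pi\equiv1\pmod\ff$ implies the congruence required there for $w=w_0\pi^m$.

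Choose $f_1\equiv1\pmod\mm$ to be a good polynomial in (i), and a rigid prime of degree $n/m$ in (ii). Since $\deg\ff=O(s)$, for small $\e$ Proposition \ref{weil} gives a polynomial $g_1$ of the same shape, coprime to $f_1$, such that
$$\pi=\frac{g_1f_0}{f_1g_0}\equiv1\pmod\ff.$$
If $g_1$ has two factors, we fix one and apply the proposition to the other. All the new primes have degree greater than $\deg\ff$. So $\Phi_w$ is reduced of type $(f_1^m,g_1^m)$, and $\Phi_w(\omega)=\mu$.

Lemma \ref{realA} gives real forms $A',B',C$. As $f_1\equiv1\pmod\mm$, we have $\det(\s_{A'}\s_C)=1$, so $A'$ and $C$ are $S$-conjugate. It remains to make $C$ isometric to $A$, for then $(A',B')$ can be conjugated to $(A,B)$. In (ii), both spaces are hyperbolic. In (i), $C$ is $\F[t]/(f_1)$ with the form given by the sum of the residues of $wxy$ at the roots of $f_1$. Its discriminant is the norm of $g_1\bmod f_1$ times a factor independent of $g_1$. So we obtain either discriminant by prescribing the Jacobi symbol of $g_1$ modulo $f_1$, as Proposition \ref{weil} allows.\qed

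\subsection{The proof of Theorem \ref{main} for $\PSL(n,q)$ and $\PSU(n,q)$}
By Propositions \ref{prob} and \ref{reduce}, we may assume that $G$ is as in (I). Fix $\e\le1/(4c_1)$ for which Lemma \ref{thickA} holds for $m=1$ and all even $m<4c_1$. Let $[A]\ne[B]$ be vertices.

If ${\rm dist}(A,B)\ge\e n$, choose representatives in $\X$ for these vertices and for a base given by Lemma \ref{basesA}(i) or (iii). Then apply Proposition \ref{farA} to the orbit of that base.

Otherwise, rescale so that $s\le\e n$. If $G$ is of the first kind, use Lemmas \ref{thickA}(i) and \ref{basesA}(i). If $G$ is of the second kind, take $p$ and $d$ from Lemma \ref{basesA}(iii) and put $m=n/d$. For $m<4c_1$, use Lemmas \ref{thickA}(ii) and \ref{basesA}(ii). For $m\ge4c_1$, take $C$ from Lemma \ref{thinA}. The divisor $p^m$ determines $\det(\s_A\s_C)$ and occurs for a pair in $\Omega$, so $[C]\in\Omega$. It is a common neighbor by Lemma \ref{basesA}(iii).\qed

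\section{Groups with $\soc(G)=\PSp(n,q)$}
Let $G$ be as in (II), and write $n=2r$. We follow the plan of Section 4, with the notation adapted as below.

\subsection{Preliminaries for $\PSp(n,q)$}
Let $V=\F^n$ carry a nondegenerate alternating form $h$, and put $S=\Sp(V)$. Let $\delta=1$ for type $\GL(r,q)$, and let $\delta$ be a nonsquare for type $\GU(r,q)$. The operators $\s$ with $\s^2=\delta$ and $h(\s x,y)=-h(x,\s y)$ form one $S$-orbit $\X$, and $\Omega=\X/\{\pm1\}$. We write $\s_A$ for the operator of a point $A\in\X$. If $\delta=1$, its eigenspaces $A^\pm$ are complementary Lagrangians and $S_A\cong\GL(A^-)$. Otherwise $V$ is a hermitian space over $\F[\s_A]$ with unitary group $S_A$.

Put $u=\s_A\s_C^{-1}$. Divisors, cyclic pairs and the operator $X$ are defined as before, with $\omega=1$. Now $X$ anticommutes with $\s_C$, and it is self-adjoint for the symmetric form $\beta(x,y)=h(x,\s_C^{-1}y)$.

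The image of $\s_B-\s_A$ is $\s_A$-invariant. If $w$ is a basis of it, then $\s_Aw=wJ$ with $J^2=\delta$, and (\ref{inv}) holds with $\omega=1$ and a symmetric $\mu\in\GL(s,\F)$. The equation $\s_B^2=\delta$ is equivalent to
\begin{equation}\label{gramC}2(h(w_i,w_j))=J\tr\mu-\mu J.\end{equation}
By Witt's theorem for $S_A$, the \emph{invariant} $(J,\mu)$ determines the $S$-orbit of $(A,B)$. Call a symmetric $\Phi$ \emph{equivariant} if $J\tr\Phi(-t)J=\delta\Phi(t)$.

\begin{lem}\label{realC}
Let $(A,B)$ have invariant $(J,\mu)$. Let $\Phi$ be equivariant and reduced of type $(f,g)$, with $f$ a polynomial of degree $n$ and $\Phi(1)=\mu$. Then there is $C\in\X$ such that $(A,C)$ and $(B,C)$ are cyclic with divisors $f$ and $g$.
\end{lem}
\demo Take the space $\F[t]^s/\{x\mid\Phi x\in\F[t]^s\}$, with $\beta$, $X$ and $v$ as in Lemma \ref{realA}. Define $\s_Cx(t)=-Jx(-t)$. By equivariance, this is well defined and skew for $\beta$. So $h(x,y)=\beta(x,\s_Cy)$ is alternating. Put $R=(1-X)^{-1}$, $\s_A=(1-2R)\s_C$ and $w=Rv$. Then $\s_Aw=wJ$, and $2(h(w_i,w_j))=(\Phi(-1)-\Phi(1))J$, which is (\ref{gramC}). The rest of the proof of Lemma \ref{realA} is unchanged.\qed

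Call a pair \emph{good} if it is cyclic with divisor $p(t^2)$, where $p$ is a rigid prime of degree $r$ and $p(0)$ is a nonsquare. Call it \emph{unipotent} if $u$ or $-u$ is regular unipotent.

\begin{lem}\label{basesC}
{\rm(i)} Good pairs form a proportion at least $q^{-o(n)}$ of $\X\times\X$. They are bases if $G\cap\PGSp(V)=T$.

{\rm(ii)} Let $G\ge\PGSp(V)$. Then $b(G)=2$ if and only if $\delta=1$ and $G=\PGSp(V)$. In that case the bases are the unipotent pairs.
\end{lem}
\demo (i) Given $p$, write $\tilde x(t)=x(-t)$ on $\F[t]/(p(t^2))$, and choose $c$ with $c\tilde c=\delta$. Let $\s_Cx=c\tilde x$, let $X$ be multiplication by $t$, and let $\beta(x,y)$ be the coefficient of $t^{-1}$ in $\tilde cxy/p(t^2)$. This gives a good pair, whose stabilizer in $S$ is $\{\pm1\}$. There are $q^{r-o(n)}$ choices for $p$, and $|S_C|^2/|S|\ge q^{-r-O(1)}$. This proves the first claim.

A semilinear similarity $g$ fixing both vertices satisfies $gug^{-1}=\pm u$, that is, $gXg^{-1}=X^{\pm1}$. By rigidity it is linear and commutes with $X$. So $g$ is an even or an odd polynomial in $X$, and $g^2\in\F^*$. If $g$ is even, it lies in the field $\F[X^2]$ and has multiplier $g^2$, which is a nonsquare unless $g$ is scalar. If $g$ is odd, its multiplier is $-g^2$. This is a nonsquare, because $-X^2$ has norm $p(0)$ and so is a nonsquare in $\F[X^2]$. Thus no nontrivial such element lies in $T$.

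(ii) Let $(A,C)$ be a base. As before, there is no proper invariant orthogonal decomposition. So $u+u^{-1}$ is primary, and after a change of sign $X$ is defined and $\F[X^2]$ is a local ring. Suppose that $X$ is invertible. If the residue degree is even, there is a nonscalar even $g\in\F[X]$ with $g^2\in\F^*$. If it is odd, then $X^2$ is a scalar times a square in $\F[X^2]$, and there is an odd such $g$. In both cases $g$ fixes both vertices, a contradiction. Hence $X$ is nilpotent.

If $\ker X$ contained a plane on which $\s_C$ acts with trace zero, then $S_C$ would contain an element $g\neq1$ with $(g-1)V$ inside that plane. It would commute with $X$, again a contradiction. So $\delta=1$ and, say, $\ker X\le C^-$. Let $X^j$ be the last nonzero power of $X$. The nonzero symmetric form $\beta(\cdot,X^j\cdot)$ has $C^-$ in its radical, so $\beta(e,X^je)\ne0$ for some $e\in C^+$. Then $\F[X]e$ is nondegenerate and $\s_C$-invariant, so it is $V$.

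Thus $V=\F[t]/(t^n)$, $\s_Cx=\tilde x$, and $\beta(x,y)$ is the coefficient of $t^{n-1}$ in $cxy$ for an even unit $c$. This unit is a scalar times the square of an even unit. So the unipotent pairs form one orbit of $\PGSp(V)$ on $\Omega\times\Omega$. A similarity fixing such a pair lies in $\F[X]$ and has scalar square, so it is scalar. On the other hand, the pair with $c=1$ is fixed by the field automorphisms.\qed

\subsection{Distant pairs}
Put ${\rm dist}(A,B)=\min_\pm\rk(\s_A\pm\s_B)$ and $\tau(z,\lambda):x\mapsto x+\lambda h(x,z)z$. For a totally isotropic subspace $I$, let $U(I)$ be generated by the $\tau(z,\lambda)$ with $z\in I$. Its characters correspond to the symmetric forms $\xi$ on $I$.

Let $\R\subseteq\X\times\X$ be the set of good pairs. When $\delta=1$, we also allow $\R$ to be the set of pairs $(B,C)$ for which $X$ is regular nilpotent and $\ker X=B^+\cap C^-$. Define $\Psi_B$ and $\rho$ as in Subsection 4.2. Then $\rho\ge q^{-o(n)}$ in the first case and $\rho\ge q^{-r-O(1)}$ in the second.

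\begin{lem}\label{disc}
Let $Z$ be a symmetric $r\times r$ matrix over $\F$, and fix a class in $\F^*/\F^{*2}$. For a random symmetric $Y$, both $\det Y$ and $\det(Y-Z)$ lie in this class with probability at least $q^{-O(1)}$.
\end{lem}
\demo More than $63\%$ of the symmetric matrices of any size are invertible, and the case $Z=0$ follows by varying one diagonal entry. Otherwise take $Z=\diag(Z_0,Z_1)$, with $Z_0\ne0$ of size $3$, and write $Y=\mat{Y_0}{Y_2}{Y_2\tr}{Y_1}$. With probability at least $\frac14$, both $Y_1$ and $Y_1-Z_1$ are invertible. The difference $Z'$ of their Schur complements is a polynomial of degree at most $2$ in $Y_2$ with constant term $Z_0$. So it is nonzero with probability at least $\frac13$.

It now suffices to find one symmetric $3\times3$ matrix $Y'$ with prescribed classes of $\det Y'$ and $\det(Y'-Z')$. Take $Z'=\diag(z_1,z_2,z_3)$, with the nonzero entries first, and $Y'=\diag\big(\mat xyy{x'},y'\big)$. The leading $2\times2$ minors are $xx'-y^2$ and $xx'-y^2-z_1x'-z_2x+z_1z_2$. If $z_2\ne0$, they take every pair of values, since a nondegenerate binary quadratic form represents every element of $\F$. We then choose $y'\ne0,z_3$. If $z_2=z_3=0$, they take every pair of distinct values and the pair $(-1,-1)$, and $y'$ rescales both.\qed

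\begin{prop}\label{farC}
Fix $0<\e\le\frac14$. If $n$ is large and ${\rm dist}(A,B)\ge\e n$, then after possibly changing the signs of $\s_A$ and $\s_B$, there is $C$ with $(A,C),(B,C)\in\R$.
\end{prop}
\demo Put $m=\lfloor\e n/1000\rfloor$ and $\eta=\rho q^{-m/3}$.

\smallskip{\bf Case 1: $\delta$ is a nonsquare.} We follow Proposition \ref{farA}. Here (\ref{pj}) is trivial, since $\rho\ge q^{-o(n)}$. For a totally isotropic $\s_A$-invariant subspace $W$, let $L_A(W)\le S_A$ be generated by the elements $\tau(\s_Aw,\lambda)\tau(w,-\delta\lambda)$ with $w\in W$. A form $\xi$ is trivial on it exactly when $\xi(\s_Aw,\s_Aw')=\delta\xi(w,w')$ on $W$.

Call $W$ free over $B$ if it has a basis $w_i,\s_Aw_i$ $(1\le i\le2m)$ which is independent over $\F[\s_B]$ and lies in a maximal totally isotropic $\F[\s_B]$-subspace $I$. The group $S_B$ induces on $I$ the general linear group over $\F[\s_B]$. So Lemma \ref{frame}, applied to the vectors $\s_Aw_i$ after conditioning on the $w_i$, gives (\ref{LU}). In Step 3 we use $\F[\s_B]$-subspaces, and the special vectors are those isotropic for the hermitian form of $B$. The form $h$ is, up to a scalar, the imaginary part of that form. By Witt's theorem, each nonzero vector is therefore a sum $z_1+z_2$ of special vectors with $h(z_1,z_2)\ne0$. Thus $\|\Pi_{L_A(W)}v_B\|=O(\eta)$ for $W$ free over $B$.

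For Step 4, observe that each nontrivial linear combination of $1,\s_B,\s_A,\s_B\s_A$ has rank at least $\e n$. Indeed, let $c\in\F[\s_B]$. If $\ker(\s_A-c)$ has dimension greater than $r$, it contains $x$ and $cx$ for some $x\ne0$, which forces $c^2=\delta$ and $c=\pm\s_B$. Choose $W_0$ maximal such that the sum of its images under these four operators is direct. Every vector is mapped into this sum by one of fewer than $q^4$ nontrivial combinations. Hence $4\dim W_0\ge\e n-4$. The Chevalley--Warning theorem now provides $W_A$ free over $B$, and then $W_B$ free over $A$ and orthogonal to $W_A$. We conclude by (\ref{swap}).

\smallskip{\bf Case 2: $\delta=1$.} Call two Lagrangians close if their intersection has codimension less than $\e n/2$ in each. Closeness is a matching between $\{A^\pm\}$ and $\{B^\pm\}$, and it is not perfect. So we may choose signs such that $A^+$ is close to neither of $B^\pm$, and $B^+$ is close to neither of $A^\pm$.

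Let $I^-\le B^-$ have dimension at least $r/2$. We claim that the components of $\Psi_B$ under $U(I^-)$ satisfy (\ref{pj}). This is trivial for good pairs. For unipotent pairs, repeat Lemma \ref{corr} and Step 1 of Proposition \ref{farA}, using the walk $B\mapsto\tau(a,\lambda)B$ with $0\ne a\in B^-$ and with $r$ in place of $n$. Since $(u-1)C^+=B^-$, the vectors $y,z$ in that lemma lie in $C^+\cong\F[t^2]/(t^n)$. So the count takes place in $\F[t^2]$ and gives $q^{r+o(n)}$ operators $X'$, as required.

Put $\overline\Psi_B=\Pi_{U(B^-)}\Psi_B$, which is $S_B$-invariant. By (\ref{pj}) and Lemma \ref{frame}, we have $\|\overline\Psi_B\|\le\rho q^{o(n)}$ and $\|\Pi_{U(I^-)}\Psi_B-\overline\Psi_B\|\le\eta$.

The projections of $A^+$ and $A^-$ to $B^-$ along $B^+$ have rank at least $\e n/2$. By the Chevalley--Warning theorem, we can choose $w_i\in A^+$ and $w_i'\in A^-$ $(1\le i\le m)$ whose $2m$ components in $B^-$ are independent, and whose components in $B^+$ and $B^-$ span a totally isotropic subspace. Let $I^+$ be the span of the components in $B^+$, and put $I^-=B^-\cap(I^+)^\perp$. The maps
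$$x\mapsto x+\lambda\,(h(x,w_i)w_k'+h(x,w_k')w_i)$$
generate a subgroup $L_A$ of $S_A\cap U(I^+\oplus I^-)$. In the decomposition of $\Psi_B$ under $U(I^+\oplus I^-)$, only forms $\xi=\xi^+\oplus\xi^-$ occur, by $S_B$-invariance. Such a form is trivial on $L_A$ exactly when all $\xi(w_i,w_k')$ vanish. The pointwise stabilizer of $I^+$ in $S_B$ induces $\GL(I^-)$. So Lemma \ref{frame}, applied to $\xi^-$, gives $\|\Pi_{L_A}(1-\Pi_{U(I^-)})\Psi_B\|\le\eta$. Hence $\|\Pi_{L_A}(\Psi_B-\overline\Psi_B)\|\le2\eta$.

Construct $L_B$ in the same way from vectors orthogonal to all $w_i,w_i'$, so that it commutes with $L_A$. Applying the identity (\ref{swap}) to $\Psi$ and to $\overline\Psi$, we find
$$|\langle\Psi_A,\Psi_B\rangle-\langle\overline\Psi_A,\overline\Psi_B\rangle|\le\rho^2q^{-m/3+o(n)}.$$
It remains to show that $\langle\overline\Psi_A,\overline\Psi_B\rangle\ge\rho^2q^{-O(1)}$.

The function $\overline\Psi_B$ is nonnegative, has mean $\rho$, and is invariant under the stabilizer of $B^-$. It is supported on the points $C$ with $C^+$ and $C^-$ both complementary to $B^-$. The Lagrangians complementary to $C^+$ form an affine space of symmetric forms, and these points $C$ fall into two orbits according to the discriminant of the difference $C^--B^-$. So $\overline\Psi_B\ge\rho$ on the orbit with one discriminant, and by conjugacy the same discriminant serves for $A$. More than $63\%$ of all Lagrangians are complementary to a given one, so more than a quarter of the choices of $C^+$ are complementary to both $A^-$ and $B^-$. Lemma \ref{disc} completes the proof.\qed

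\subsection{Close pairs}
\begin{lem}\label{nearC}
There is $\e>0$ such that the following hold when $n$ is large and $1\le s=\rk(\s_B-\s_A)\le\e n$.
\begin{enumerate}
\item[\rm(i)] If $\delta=1$, there is $C$ such that $(A,C)$ and $(B,C)$ are unipotent.
\item[\rm(ii)] There is $C$ such that $(A,C)$ and $(B,C)$ are good.
\end{enumerate}
\end{lem}
\demo Let $(J,\mu)$ be an invariant of $(A,B)$. If $\delta=1$, put $a=1$ and take $J$ diagonal. Otherwise put $a=2$, identify $\F^2$ with $\F(\sqrt\delta)$, and take $J$ block diagonal with each block equal to multiplication $J_0$ by $\sqrt\delta$. The constant equivariant forms on a block, namely $cxy$ or ${\rm Tr}(cxy)$, have arbitrary determinant. So $\mu=Z\tr\Phi_0Z$, where $Z\in\SL(s,\F)$ and $\Phi_0$ is constant, block diagonal and equivariant.

\emph{Step 1: chains.} For (i), take $p=0$, $p'=\infty$ and $\phi=1/t$, and put $\phi_+=\phi^2$ and $\phi_-=\phi$. For (ii), take distinct primes $p,p'$ of degree $4$ which are polynomials in $t^2$. Scale $\phi$ so that $\phi(1)=1$, and put $\phi_+=\phi$ and $\phi_-=t\phi\,p(1)/p$. In both cases $\phi_+$ is even and $\phi_-$ is odd.

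Any constant off-diagonal block is a sum $y_++y_-$ of parts commuting and anticommuting with $J$. The row and column links $Q$ of length $4$ with $y=\phi_+y_++\phi_-y_-$ satisfy $Q(-t)J=JQ(t)$. Their values at $1$ are all the matrices $\mat1*01$ and $\mat10*1$. If $s>a$, every element of $\SL(s,\F)$ is a product of $O(s)$ such matrices, by Gaussian elimination: an elementary operation involving a whole row of the lower block is a commutator of two of them.

As in Lemma \ref{approx}, it follows that for every $k$ beyond a constant multiple of $s$, there is a chain $P$ of length $k$ with $P(1)=Z$, unless $s=a=2$. (For $s=1$ take $P=\phi^k$.) The matrix $\Phi=P\tr\Phi_0P$ is equivariant, because $\Delta^e\Phi_0\Delta^e$ is. In (i), take $k=r$. Then $\Phi$ has type $(n\cdot0,n\cdot\infty)$, and Lemma \ref{realC} proves (i).

\emph{Step 2: a first matrix for {\rm(ii)}.} Take $k=O(s)$. Let $\xi=\binom1{\xi'}$ be the polynomial matrix of least degree that agrees, modulo suitable powers of $p$ and $p'$, with the two splitting matrices in Lemma \ref{chain}. By its uniqueness it is compatible with $t\mapsto-t$ and $J$. Thus $w_0=\xi\tr\Phi\xi$ is equivariant for the first block of $J$, and $\Phi_w$ is equivariant whenever $w$ is.

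If $s=a=2$, write instead $\mu-\Phi_0=Y_++Y_-$ with $J\tr Y_\pm J=\pm\delta Y_\pm$, and take
$$\Phi=\Phi_0+(t^2Y_++tY_-)\,p(1)/p+t^2(t^2-1)\Phi_0/p^2,\qquad\xi=1.$$
In all cases $\Phi$ is reduced, equivariant and of height $O(s)$, and $\Phi(1)=\mu$. It is unimodular on $\Lambda=\{0,\pm1,\infty\}$, and $\det\Phi(0)/\det\Phi(\infty)$ is a square. Apply Lemma \ref{move}. We may regard $\Lambda_0$ and $\ff$ as coming from $\K=\F(t^2)$. Outside $\Lambda_0$ the functions $\det w_0$ and $\det\Phi$ have the same divisor, and $\det\Phi$ is a unit on $\Lambda_0$. So the part of the divisor of $\det w_0$ on $\Lambda_0$ has degree zero.

\emph{Step 3: a field of equivariant matrices.} If $a=1$, put $b=1$, $\theta=w_0$, $\K'=\K$ and $\Lambda_1=\emptyset$. If $a=2$, let $b$ be the matrix of ${\rm Tr}(xy)$ and let $\iota$ be conjugation on $\F(\sqrt\delta)$. The equivariant symmetric matrices are the $b\theta$ with
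$$\theta=\alpha_0+\alpha_1J_0+\alpha_2t\iota\quad(\alpha_i\in\K),\qquad(\theta-\alpha_0)^2=\delta\alpha_1^2+t^2\alpha_2^2.$$
Choose a place $v\notin\Lambda_0$ of $\K$, of degree $O(s)$, at which $-\delta t^2$ is a square. By approximation, choose $\theta$ of height $O(s)$ such that $b\theta$ is sufficiently close to $w_0$ on $\Lambda_0$ and $\delta\alpha_1^2+t^2\alpha_2^2$ has valuation $1$ at $v$. Then $\K'=\K(\theta)$ is a quadratic extension of $\K$ ramified at $v$. It has constant field $\F$ and genus $O(s)$. Let $\Lambda_1$ be the set of places outside $\Lambda_0$ where $\theta$ has a pole or $\delta\alpha_1^2+t^2\alpha_2^2$ has a zero.

In both cases $b\vartheta$ is symmetric and equivariant for every $\vartheta\in\K'$. There is a divisor $\ff'$ of $\K'$, of degree $O(s)$ and supported on all places above $\Lambda_0\cup\Lambda_1$, with the following property. If
\begin{equation}\label{cong}\vartheta/\theta\equiv1\ \hbox{above }\Lambda_0,\qquad\vartheta\equiv1\ \hbox{above }\Lambda_1\pmod{\ff'},\end{equation}
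then $w=b\vartheta$ satisfies $w\equiv w_0\pmod\ff$ and is unimodular on $\Lambda_1$. Outside $\Lambda_0\cup\Lambda_1$, the elementary divisors of $w$ are given by the valuations of $\vartheta$. For $a=2$ this holds because $\theta$ is integral there and has distinct eigenvalues in the residue field's algebraic closure.

\emph{Step 4: the primes.} By Step 2, the parts prime to $\ff'$ of the divisors of the solutions of (\ref{cong}) form one ray class of degree zero. For small $\e$, Proposition \ref{weil} therefore gives, for any place $\PP$ of $\K'$ of degree $r$, at least $q^{3r/4}$ places $\PP'$ such that this part is $\PP'-\PP$ for some solution $\vartheta$. Write the norms of $\PP$ and $\PP'$ as $f(t^2)$ and $g(t^2)$. By Lemma \ref{rigid}, only $O(q^{r/2+4})$ places of degree $r$ have a norm that is not a rigid prime. So we may take $f$ and $g$ to be distinct rigid primes, with $\PP$ in any ray class of degree $r$.

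The square class of $f(0)$ is the value at $\PP$ of the quadratic character of $\K'(\sqrt{-t^2})/\K'$, which is a ray class character modulo $\ff'$. This extension is neither trivial nor constant, because $\K'$ is either $\K$ or ramified at $v\ne0,\infty$. So we may take $f(0)$ to be a nonsquare.

Now $\Phi_w$ is reduced and equivariant of type $(f(t^2),g(t^2))$, and it agrees with $\Phi$ at $0$, $1$ and $\infty$. Hence $g(0)/f(0)=\det\Phi(0)/\det\Phi(\infty)$ is a square, and $g(0)$ is a nonsquare too. Lemma \ref{realC} proves (ii).\qed

\subsection{The proof of Theorem \ref{main} for $\PSp(n,q)$}
By Propositions \ref{prob} and \ref{reduce}, we may assume that $G$ is as in (II). By Lemma \ref{basesC}, either all good pairs are bases, or $\delta=1$ and all unipotent pairs are bases. Take $\e\le\frac14$ as in Lemma \ref{nearC}. Two vertices at distance at least $\e n$ have a common neighbor by Proposition \ref{farC}. Any other two distinct vertices have one by Lemma \ref{nearC}, after a choice of signs. Together with Subsection 4.4, this proves Theorem \ref{main}.\qed

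\end{document}
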